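# Maximal transverse measures without an Anosov factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $C^1$ partially hyperbolic diffeomorphisms whose measures of maximal $u$-entropy have negative center exponents, and make no further assumption. Up to a period, there are finitely many such ergodic measures. Each mixes exponentially and defines an ergodic $\sigma$-finite transverse measure, and we determine when that measure is locally finite. The hitting measures of a regular disk of maximal growth converge either exponentially or at rate exactly $1/n$. We also prove the conjecture of Ures, Viana, Yang and Yang on perturbations of time-one maps of Anosov flows, and give examples showing that our hypotheses are needed.

## 1. Introduction

The strong-unstable disks of a partially hyperbolic diffeomorphism grow exponentially under iteration. The largest growth rate is the topological $u$-entropy. Hu, Hua, Wu [HHW] proved that it is the maximum of the entropies of invariant measures along the strong-unstable foliation. One expects the maximizing measures to determine how long disks are distributed.

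Ures, Viana, Yang, Yang [UVYY2] confirmed this for diffeomorphisms that *factor over Anosov* [UVYY1]. These are semiconjugate to a hyperbolic toral automorphism, with strong-unstable leaves sent homeomorphically onto unstable leaves and center-stable leaves sent to stable leaves. They showed that every measure of maximal $u$-entropy projects to a holonomy-invariant transverse measure. When the center exponents are negative, they also obtained:

- exponential convergence of the hitting measures of iterated plaques with cross-sections;
- exponential decay of correlations;
- a finite ergodic decomposition of the transverse measure, if the center leaves are compact fibers.

They conjectured that existence and the two exponential estimates persist near time-one maps of transitive Anosov flows. Their proofs rest on the Markov partition and the reference measures supplied by the factor.

Here we remove the factor, and dynamical coherence with it. One new phenomenon appears, already visible in the substitution $a\mapsto aa$, $b\mapsto bab$. The $n$th image of $b$ contains $2^n$ letters $b$ and $n2^{n-1}$ letters $a$. Both letters reproduce at the maximal rate, but one feeds the other, and the frequency of $b$ tends to zero like $1/n$. We prove that this happens for diffeomorphisms, and that it is the only obstruction.

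Leaf measures of Margulis type are known in several other settings. Buzzi, Fisher, Tahzibi [BFT] treat $C^2$ maps near time-one maps whose strong foliations are both minimal. Humbert [Hu] treats certain Anosov diffeomorphisms of tori. Buzzi, Shi, Yang, Yang [BSYY] introduced the homogeneous growth condition used below. For one-dimensional foliations of $C^{1+\alpha}$ maps, they identify the conditional measures up to bounded densities. For $C^{1+\alpha}$ maps, a general criterion for exponential mixing is given in [BCS].

Our method is spectral. The use of a small Hölder exponent to exploit contraction on average goes back to Le Page [Le], and norms comparing nearby plaques appear in [DL, GL]. The peripheral spectrum is analyzed on the model of reducible non-negative matrices [Ro]. An analogous distinction between finite and infinite measures is known for stationary Bratteli diagrams [BKMS].

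## 2. Statement of main results

Throughout, $f$ is a $C^1$ diffeomorphism of a closed connected manifold $M$, with a dominated splitting $TM=E^{cs}\oplus E^{uu}$ and $\|Df^{-1}|E^{uu}\|\le\omega<1$. *Leaves* are strong-unstable leaves, and a union of leaves is *saturated*. The distance $d$, balls $B(x,r)$, neighborhoods $B(E,r)$ and $\operatorname{vol}$ are taken inside leaves. The topological $u$-entropy is
$$h=\sup_x\limsup_n \tfrac1n\log\operatorname{vol}f^nB(x,1).$$
An invariant probability is *maximal* if its $u$-entropy $h^u_\mu(f)$ equals $h$. As in [UVYY2], $f$ has *$c$-mostly contracting center* if every ergodic maximal measure has only negative exponents along $E^{cs}$.

A *cross-section* is a $C^1$ submanifold of dimension $\dim E^{cs}$ transverse to the leaves. An *invariant transverse measure* $\tau$ is a holonomy-invariant family of $\sigma$-finite measures on cross-sections. It is *locally finite* if it is finite on their compact subsets, and *ergodic* if saturated Borel sets are null or conull.

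A *leaf measure* $m$ assigns measurably a Radon measure to each leaf. We put $f^*m(E)=m(fE)$. The measure $\tau\otimes m$ on $M$ equals $\int m|_P\,d\tau(P)$ in each foliation box with plaques $P$. Thus $\mu=\tau\otimes m$ says that the projection of $\mu$ along plaques is $m(P)\,d\tau(P)$. The constants $c_i$ in [UVYY2, Theorem A] are the values of $1/m(P)$.

A bounded Borel subset $D$ of a leaf, with non-empty interior, is a *regular domain* if $\operatorname{vol}B(f^n\partial D,1)=O(e^{nh'})$ for some $h'<h$. Intervals in one-dimensional leaves are regular. So is $B(x,r)$, for every $x$ and almost every $r$ (Section 3.1). An *observable* is a Hölder function $\varphi$ with compact support in a cross-section $S$. We study
$$N_n(D,\varphi)=\sum_{q\in f^n(D)\cap S}\varphi(q).$$

For an ergodic maximal measure $\mu$, let $\Lambda_\mu$ be the smallest compact saturated set containing $\operatorname{supp}\mu$. We call $\mu$ *terminal* if $\Lambda_\mu$ carries no other maximal measure.

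**Theorem A (Transverse measures).** *Suppose that $f$ has $c$-mostly contracting center. There is $\ell\ge1$ such that $g=f^\ell$ has finitely many ergodic maximal measures $\mu_i$, and the following hold with $\lambda=e^{\ell h}$ and $\Lambda_i=\Lambda_{\mu_i}$.*

1. *$(g,\mu_i)$ has exponential decay of correlations for Hölder functions.*
2. *$\mu_i=\tau_i\otimes m_i$, where $g^*m_i=\lambda m_i$ and $\tau_i$ is an ergodic invariant transverse measure. Both are carried by a saturated set $\Omega_i$, open and dense in $\Lambda_i$, and $\tau_i$ is locally finite on $\Omega_i$.*
3. *$\tau_i$ is locally finite if and only if $\mu_i$ is terminal for $g$. Otherwise it is singular to every locally finite invariant transverse measure. At least one $\mu_i$ is terminal.*

**Theorem B (Hitting measures).** *In the setting of Theorem A, let $D$ be a regular domain and $\varphi$ an observable. The following hold with some $\rho<1$.*

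1. *Suppose that $D\subset\Lambda_i$. If $\mu_i$ is terminal, or if $\operatorname{supp}\varphi$ misses $\Lambda_i\setminus\Omega_i$, then*
$$\lambda^{-n}N_{\ell n}(D,\varphi)=m_i(D)\,\tau_i(\varphi)+O(\rho^n).$$
2. *For any $D$, the sequence $\lambda^{-n}N_{\ell n}(D,\varphi)$ is a polynomial in $n$ plus $O(\rho^n)$. Unless the polynomial vanishes for all observables, let $\kappa$ be its largest degree. The coefficient of $n^\kappa$ is $\tau_D(\varphi)$, where $\tau_D$ is a non-negative combination of the locally finite $\tau_i$. If $\tau_D(\varphi_0)\neq0$, then*
$$\frac{N_{\ell n}(D,\varphi)}{N_{\ell n}(D,\varphi_0)}\longrightarrow\frac{\tau_D(\varphi)}{\tau_D(\varphi_0)}.\tag{2.1}$$
*For $\kappa=0$ the convergence is exponential. For $\kappa\ge1$ the error is $O(1/n)$, and this order is attained for some $\varphi,\varphi_0$.*
3. *If $D\subset\Lambda_i$ and $m_i(D)>0$, then $\kappa$ is defined, and $\kappa=0$ if and only if $\mu_i$ is terminal.*

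**Remark 2.1.** For Lipschitz observables supported in a fixed compact set, the errors $O(\rho^n)$ are proportional to the Lipschitz norm. Let $\kappa=0$. By approximation, $\varphi_0$ may then be the indicator of any relatively compact $S'\subset S$ whose boundary has $\varepsilon$-neighborhoods of $\tau_D$-measure $O(\varepsilon^a)$ for some $a>0$. Balls of almost every radius qualify. This gives the normalization by cardinality used in [UVYY2].

Following [BSYY], we say that $f$ has *homogeneous growth* if $C^{-1}e^{nh}\le\operatorname{vol}f^nB(x,1)\le Ce^{nh}$ for all $x$ and $n\ge0$.

**Theorem C (Homogeneous growth).**

1. *If $f$ has homogeneous growth, every maximal measure has saturated support and equals $\tau\otimes m$, where $f^*m=e^hm$ and $\tau$ is a locally finite invariant transverse measure.*
2. *Suppose that the center is also $c$-mostly contracting. Then all $\mu_i$ are terminal, and $\kappa=0$ for every regular domain. The supports of the $\mu_i$ are disjoint minimal sets of the foliation. Every locally finite invariant transverse measure is a combination of the $\tau_i$.*
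3. *Growth is homogeneous in each of these cases: $f$ factors over Anosov; $f$ is $C^1$-close to the time-one map of a transitive Anosov flow; $f$ has $c$-mostly contracting center and all leaves are dense.*

Even for maps that factor over Anosov, part (2) replaces the finite ergodic decomposition of [UVYY2, Theorem D] by a classification, and needs no compact center leaves. We also obtain the conjecture of [UVYY2], with each theorem keeping its hypotheses other than the factor.

**Corollary D.** *Let $f$ be $C^1$-close to the time-one map of a transitive Anosov flow. Every maximal measure $\mu$ equals $\tau\otimes m$ with $\tau$ invariant and locally finite. Suppose also that the center is $c$-mostly contracting and that $\mu$ is ergodic with connected support. Then $(f,\mu)$ has exponential decay of correlations. Moreover, $N_n(D,\varphi)/N_n(D,\varphi_0)\to\tau(\varphi)/\tau(\varphi_0)$ exponentially whenever $D\subset\operatorname{supp}\mu$ is regular and $\tau(\varphi_0)\ne0$.*

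**Remark 2.2.** The hypothesis on the center cannot be omitted. The time-$t$ map of a suspension with roof $1$, for irrational $t$ near $1$, has an irrational rotation as a factor. For rigidity results in the case of zero center exponent, see [CP].

Finally, [UVYY2, Theorem A] does not extend to all partially hyperbolic maps.

**Theorem E (Sharpness).** *There are $C^\infty$ partially hyperbolic diffeomorphisms of each of the following kinds.*

1. *The center is $c$-mostly contracting, and there are exactly two ergodic maximal measures. Both are mixing with connected support, and one is not terminal.*
2. *All leaves are dense and the volume is maximal, but it is not of the form $\tau\otimes m$, even with $\tau$ only $\sigma$-finite.*

The second example is a minimal foliation without homogeneous growth. Its leaves have dimension two. In dimension one, [BSYY] note that they know no such example.

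Section 3 introduces a transfer operator and states the key estimate, Lemma 3.4, whose proof is postponed to Section 7. Section 4 studies the spectrum. Theorems A and B are proved in Section 5, Theorem C and Corollary D in Section 6, and Theorem E in Section 8.

## 3. Preliminaries

Constants $C$ and $\rho<1$ may change from line to line. We scale the metric so that leaf balls of radius $4$ lie in foliation boxes. Balls of any fixed radius have volume bounded above and below, and are covered by boundedly many unit balls.

### 3.1. Entropy and pressure

We use two known facts.

First [LS, Y], each invariant probability $\nu$ admits a measurable partition $\xi$, refined by $f^{-1}\xi$, into uniformly bounded subsets of leaves, such that $\xi(x)$ is a leaf neighborhood of $x$ for almost every $x$. One has $h^u_\nu(f)=H_\nu(f^{-1}\xi\mid\xi)$ and $h^u_\nu(f^\ell)=\ell h^u_\nu(f)$.

Second [HHW, HWZ], $h^u_\nu$ is upper semicontinuous in $\nu$ and is the average over ergodic components. For continuous $\varphi$, the number
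$$P(\varphi)=\max_\nu\Big(h^u_\nu(f)+\int\varphi\,d\nu\Big)$$
is the supremum, over leaf balls and $\varepsilon>0$, of the upper growth rates of $\sum_{z\in E}e^{S_n\varphi(z)}$. Here $E$ ranges over $(n,\varepsilon)$-separated subsets of the ball and $S_n$ denotes Birkhoff sums. Also $P(0)=h$.

Put $Z_n(x,r)=\int_{f^nB(x,r)}e^{S_n\varphi\circ f^{-n}}\,d\operatorname{vol}$. For $\varphi=0$ the next lemma is due to Zang [Z].

**Lemma 3.1.** *If $p>P(\varphi)$, then $\sup_xZ_n(x,1)=O(e^{np})$.*

*Proof.* The oscillation of $S_k\varphi\circ f^{-k}$ on unit balls is at most $\delta_k=o(k)$. Comparison with maximal $1$-separated subsets of the iterated balls gives $\limsup_k\frac1k\log Z_k(x,3)\le P(\varphi)$ and
$$Z_{k+n}(x,1)\le Ce^{2\delta_k}Z_k(x,2)\sup_yZ_n(y,1).$$
So for each $x$ there is $k\ge1$ with $Ce^{2\delta_k}Z_k(\cdot,2)\le e^{kp}$ near $x$. By compactness we may take all these $k$ at most $k_0$. Then $a_n=e^{-np}\sup_xZ_n(x,1)$ satisfies $a_n\le\max_{1\le k\le k_0}a_{n-k}$, and is bounded. ∎

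In particular, $V_n=\sup_x\operatorname{vol}f^nB(x,1)$ is $O(e^{n(h+\varepsilon)})$ for every $\varepsilon>0$. By Fubini,
$$\int_0^{r_0}\operatorname{vol}B(f^n\partial B(x,r),1)\,dr\le C\omega^nV_n.$$
Borel–Cantelli now shows that $B(x,r)$ is regular for almost every $r$.

### 3.2. Leaf measures

The following is Ledrappier's convexity argument; compare [LY, BFT, Hu].

**Lemma 3.2.** *Let $g$ be an iterate of $f$, $\nu$ a $g$-invariant probability, and $m$ a leaf measure that is non-zero on $\nu$-almost every leaf. If $g^*m\le sm$, then $h^u_\nu(g)\le\log s$. If $g^*m=sm$, equality holds exactly when the conditional measures of $\nu$ are normalized restrictions of $m$.*

*Proof.* The leaf distance $r(x)$ from $x$ to the support of $m$ satisfies $r(x)\le\omega r(gx)$. By recurrence it vanishes almost everywhere. Hence $a(x)=m(\xi(x))\in(0,\infty)$ almost everywhere.

Put $q(x)=a(gx)/(sa(x))$ and $p(x)=\nu_x((g^{-1}\xi)(x))$, where $\nu_x$ is the conditional measure on $\xi(x)$. We have $q(x)\le m((g^{-1}\xi)(x))/a(x)$. So the values of $q$ on the atoms of $g^{-1}\xi$ inside $\xi(x)$ add up to at most $1$. A measurable coboundary that is bounded above has integral zero [LS], so $\int\log q\,d\nu=-\log s$. By Jensen's inequality,
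$$h^u_\nu(g)-\log s=\int\log(q/p)\,d\nu\le0,$$
with equality exactly when $p=q$ almost everywhere. If $g^*m=sm$, apply this to every $g^n$ and use that the atoms of $g^{-n}\xi$ shrink to points. ∎

Let $\|m\|=\sup_xm(B(x,1))$. We call $m'$ an *$r$-displacement* of $m$ if it is obtained by redistributing the mass at each point within distance $r$. Then $\|m'\|\asymp\|m\|$, with constants depending on $r$. A *test function* $\psi$ is either a non-negative compactly supported Lipschitz function on a leaf, or the indicator of a regular domain.

**Lemma 3.3.** *For each test function $\psi$ there is $\rho<1$ such that, whenever $m'$ is an $r$-displacement of $m$,*
$$e^{-nh}\,|f^{n*}m(\psi)-f^{n*}m'(\psi)|\le C_r\rho^n\|m\|.$$
*For Lipschitz $\psi$ the constants depend only on its Lipschitz constant and the diameter of its support.*

*Proof.* We have $m(B(E,r))\le C_r\|m\|\operatorname{vol}B(E,1)$. In the Lipschitz case, $\psi\circ f^{-n}$ has Lipschitz constant $O(\omega^n)$, so the difference is $O(\omega^nV_n\|m\|)$. For $\psi=1_D$, only the mass in $B(f^n\partial D,r)$ contributes. ∎

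### 3.3. Plaques and the transfer operator

Choose finitely many smooth charts with coordinates $(a,b)$, $|a|,|b|\le10$, in which $E^{uu}$ has slope at most $1/10$ over the $a$-plane. We require the sets $\{|a|,|b|<1\}$ to cover $M$, and take a subordinate smooth partition of unity $(\chi_i)$.

For $|b|\le4$, the leaf through $(0,b)$ contains the graph of a function over $\{|a|\le5\}$. The part $P$ over $\{|a|\le4\}$ is a *plaque*. We denote the function by $\sigma_P$ and call $c_P=(0,b)$ the *center* of $P$.

Let $X$ be the disjoint union, over the charts, of these sets of plaques. Put
$$d_X(P,P')=\max_{|a|\le4}|\sigma_P(a)-\sigma_{P'}(a)|$$
within a chart, and $d_X=10$ between charts. Then $X$ is compact. Let $\partial X$ consist of the plaques with $|b|\ge3$. For $P$ in chart $i$, let $\chi_P$ equal $\chi_i$ on $P$ and $0$ elsewhere. Then $\sum_P\chi_P=1$, and $\chi_P=0$ if $|b|\ge2$.

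We pass between functions on $X$ and leaf measures by
$$\iota u=\sum_Qu(Q)\delta_{c_Q},\qquad \pi m(P)=m(\chi_P).$$
For large $N$ put $g=f^N$, $\lambda=e^{Nh}$ and $L=\pi g^*\iota$. Thus
$$Lu(P)=\sum_Qw(P,Q)u(Q),\qquad w(P,Q)=\chi_P(g^{-1}c_Q).$$
The kernel $w_n$ of $L^n$ has two properties.

**(L1)** $\sum_Pw_n(P,Q)=1$, and $w_n(P,Q)>0$ implies $d(c_P,g^{-n}c_Q)\le R$. Here $R=\max_P\operatorname{diam}P/(1-\omega)$.

**(L2)** If $Q$ and $Q'$ lie in one leaf, then for all large $n$ some $P$ has $w_n(P,Q)\,w_n(P,Q')>0$.

The first follows by summing a geometric series. For the second, follow positive entries of $w$ backwards from $Q$ and $Q'$ until the centers are within $2R+1$. Their $g$-preimages are then within $\omega^N(2R+1)$. For large $N$, some $\chi_P$ is positive at both, and from then on the two paths may be taken equal.

By (L1), $\iota L^nu$ is an $R$-displacement of $g^{n*}\iota u$ for $u\ge0$. Hence, uniformly in coefficients $a_n\ge0$,
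$$\Big\|\sum a_nL^nu\Big\|_\infty\asymp\Big\|\sum a_ng^{n*}\iota u\Big\|.\tag{3.1}$$
An invariant transverse measure $\tau$ defines a measure on $X$ through the centers, and $\tau(\pi m)=(\tau\otimes m)(M)$. Therefore
$$\tau(L^nu)=\tau(\pi g^{n*}\iota u)=(g^n_*\tau)(u).\tag{3.2}$$

Write $|u|_\gamma$ for the $\gamma$-Hölder constant with respect to $d_X$, and $\|u\|_\gamma=|u|_\gamma+\|u\|_\infty$.

**Lemma 3.4 (Key estimate).** *If $f$ has $c$-mostly contracting center, there is $\gamma\in(0,1)$ such that, for all large $N$ and all $u$ vanishing on $\partial X$,*
$$|Lu|_\gamma\le\tfrac12\lambda|u|_\gamma+C_N\|u\|_\infty.$$

## 4. The peripheral spectrum

In Sections 4 and 5 the center is $c$-mostly contracting, and $\gamma$ and $N$ are fixed as above.

Call a compact, saturated, $g$-invariant set *admissible*. For admissible $K$, possibly empty, let $Y_K$ consist of $\partial X$ and the plaques contained in $K$. A *pair* $(K,K')$ consists of admissible sets $K\supset K'$. We write $\Omega=K\setminus K'$ and $X_\Omega=Y_K\setminus Y_{K'}$. Let $\mathcal B(K,K')$ be the space of complex $\gamma$-Hölder functions on $Y_K$ that vanish on $Y_{K'}$.

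Real Hölder functions extend to $X$ without increase of norm. So $L$ acts on $\mathcal B(K,K')$, and
$$\|L^nu\|_\gamma\le C(\lambda/2)^n\|u\|_\gamma+C_n\|u\|_\infty.\tag{4.1}$$
The Hölder unit ball is compact in the uniform norm. By Hennion's theorem [He], (4.1) therefore bounds the essential spectral radius by $\lambda/2$. By (3.1) and Lemma 3.1, the spectral radius is at most $\lambda$. On $\mathcal B(K,\emptyset)$ it equals $\lambda$ if volumes in $K$ grow at rate $h$, as one sees by applying (3.1) to a function equal to $1$ on $\{|b|\le2\}$. This includes $K=M$.

For $K\supset K'\supset K''$, the restriction map $\mathcal B(K,K'')\to\mathcal B(K',K'')$ is onto, commutes with $L$, and has kernel $\mathcal B(K,K')$. Hence the algebraic multiplicities of eigenvalues of modulus greater than $\lambda/2$ add along chains of admissible sets.

Let $\operatorname{mult}(K,K')$ be the multiplicity of $\lambda$. Call a pair *active* if its spectral radius is $\lambda$. Call it *irreducible* if $\Omega\neq\emptyset$ and no admissible set lies strictly between $K'$ and $K$.

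On an active pair, a peripheral eigenfunction satisfies $L|u|\ge\lambda|u|$. So $(s-L)^{-1}|u|$ is unbounded as $s\downarrow\lambda$, and $\lambda$ is a pole of some order $p\ge1$. The operator
$$\Pi=\lim_{s\downarrow\lambda}(s-\lambda)^p(s-L)^{-1}$$
is positive and non-zero, and $L\Pi=\Pi L=\lambda\Pi$. By (4.1), $\|\Pi u\|_\gamma\le C2^{-n}\|u\|_\gamma+C_n\|u\|_\infty$ for every $n$. Consequently
$$\Pi(u-\varepsilon)^+\to\Pi u\quad\text{as }\varepsilon\downarrow0,\text{ for }u\ge0.\tag{4.2}$$
In particular, $\Pi u\neq0$ for some $u\ge0$ with compact support in $X_\Omega$.

If $u\ge0$ and $Lu=\lambda u$, let $Z(u)$ be the union of the leaves in $K$ on which $\iota u=0$. It is compact by continuity and invariant by (L1), so it is admissible.

**Lemma 4.1.** *Every pair can be subdivided into a finite chain whose active steps are irreducible.*

*Proof.* The number of active steps in a chain is bounded by the multiplicity of $\lambda$. Take a chain that maximizes this number, and an active step $(K,K')$. Choose a non-zero $u\ge0$ with $Lu=\lambda u$, and put $K_1=Z(u)$.

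If $J$ is admissible and $K_1\subsetneq J\subset K$, the restriction of $u$ shows that $(J,K_1)$ is active. By maximality, $(K,J)$ is not. So the operator $\Pi$ of $(K,K_1)$ vanishes on $\mathcal B(K,J)$, and in particular on $d_X(\cdot,Y_J)$.

Let $K_2$ be the intersection of all such $J$. If $K_2=K_1$, finite sums of these distance functions would dominate every function compactly supported in $Y_K\setminus Y_{K_1}$. By (4.2) we would get $\Pi=0$, which is false. So $(K_2,K_1)$ is active and irreducible. By maximality, $(K,K_2)$ and $(K_1,K')$ are inactive. Refine each active step in this way. ∎

**Lemma 4.2.** *On an active irreducible pair, $\Pi u\ne0$ for every non-zero $u\ge0$. The eigenvalue $\lambda$ is algebraically simple, and every peripheral eigenvalue is $\lambda$ times a root of unity.*

*Proof.* Fix $u_0\ge0$ with compact support in $X_\Omega$ and $\Pi u_0\ne0$. The leaves charged by some $g^{j*}\iota u$, $j\in\mathbb Z$, form an invariant open subset of $K$. By irreducibility it equals $\Omega$. By compactness there are $J$, $r$ and $\varepsilon>0$ such that each atom of $\iota u_0$ is within distance $r$ of an atom of
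$$m'=\sum_{|j|\le J}g^{j*}\iota u$$
of mass at least $\varepsilon$. Hence $\iota u_0(E)\le Cm'(B(E,r))$ for all $E$. Since $B(g^nB(x,1),r)\subset g^nB(x,1+r)$, we get, uniformly in $s>\lambda$,
$$\Big\|\sum_ns^{-n}g^{n*}\iota u_0\Big\|\le C\Big\|\sum_ns^{-n}g^{n*}m'\Big\|\le C'\Big\|\sum_ns^{-n}g^{n*}\iota u\Big\|.$$
By (3.1), $\Pi u\ne0$. It follows that $\Pi^2\neq0$, which forces $p=1$.

Suppose $Lu=\zeta\lambda u$ with $|\zeta|=1$. The function $L|u|-\lambda|u|$ is non-negative and is annihilated by $\Pi$, so it vanishes.

If $\zeta=1$ and $u$ is real, then $Lu^\pm=\lambda u^\pm$. If both were non-zero, then $Z(u^+)=Z(u^-)=K'$, so both would charge every leaf of $\Omega$. By (L2) they would be positive at a common plaque, which is absurd. So real eigenfunctions do not change sign, and $\lambda$ is simple.

For general $\zeta$, equality in the triangle inequality gives $u(Q)/|u(Q)|=\zeta u(P)/|u(P)|$ whenever $w(P,Q)u(Q)\ne0$. Then the Hölder function $u^j/|u|^{j-1}$ is an eigenfunction for $\zeta^j\lambda$. As the peripheral spectrum is finite, $\zeta$ is a root of unity. ∎

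By additivity, all peripheral eigenvalues on $\mathcal B(M,\emptyset)$ are $\lambda$ times roots of unity. Replace $(g,L,\lambda)$ by a power for which $\lambda$ is the only one. This defines $\ell$.

Properties (L1), (L2), (3.1), (3.2) and (4.1) pass to powers. So this section applies to the new $g$ and its admissible sets. By additivity, no pair now has a peripheral eigenvalue other than $\lambda$.

## 5. Proof of Theorems A and B

For a test function $\psi$, put $H_n(u)=\lambda^{-n}(g^{n*}\iota u)(\psi)$. Lemmas 3.1 and 3.3 give, for every $\varepsilon>0$,
$$|H_n(u)|\le C_\varepsilon e^{\varepsilon n}\|u\|_\infty,\qquad |H_{k+n}(u)-H_k(\lambda^{-n}L^nu)|\le C_\varepsilon\rho^ke^{\varepsilon n}\|u\|_\infty.\tag{5.1}$$
Since $\iota\pi m$ is an $R$-displacement of $m$, we also have
$$|\lambda^{-n}g^{n*}m(\psi)-H_n(\pi m)|\le C\rho^n\|m\|.\tag{5.2}$$
We prove the exponential estimates for Lipschitz functions, with errors proportional to their norms. The Hölder case follows by Lipschitz approximation at a slowly decreasing exponential scale.

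### 5.1. The measures of an irreducible pair

Fix an active irreducible pair. By Section 4,
$$\|\lambda^{-n}L^nu-\tau(u)u_*\|_\gamma\le C\rho^n\|u\|_\gamma,\tag{5.3}$$
where $u_*\ge0$, $Z(u_*)=K'$, and $\tau$ is a positive functional with $\tau(u_*)=1$. By (4.2) and Lemma 4.2, $\tau$ is integration against a Radon measure of full support on $X_\Omega$.

Put $m^{(n)}=\lambda^{-n}g^{n*}\iota u_*$. By (5.1), $m^{(n)}(\psi)=H_n(u_*)$ converges exponentially for every test function. So $m^{(n)}$ converges vaguely on each leaf to a leaf measure $m$ with $g^*m=\lambda m$. As $\iota u_*$ is an $R$-displacement of each $m^{(n)}$, we have $\|m\|<\infty$, and $m$ is non-zero exactly on the leaves of $\Omega$. For regular $D$,
$$m(\partial D)=\lambda^{-n}m(g^n\partial D)\to0.$$
Thus $H_n(u_*)\to m(\psi)$ for both kinds of test function.

Splitting the time into halves in (5.1) and using (5.3), we get, for $\psi$ on a leaf of $K$,
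$$H_n(u)=m(\psi)\tau(u)+O(\rho^n\|u\|_\gamma),\qquad u\in\mathcal B(K,K').\tag{5.4}$$
By positivity, $H_n(u)\to m(\psi)\tau(u)$ for all $u\in C_c(X_\Omega)$.

Transporting such a $u$ by a holonomy displaces $\iota u$ a bounded distance. By Lemma 3.3 this does not change the limit. Hence $\tau$ is holonomy-invariant, and extends to an invariant transverse measure carried by $\Omega$. By (3.2), $g_*\tau=\lambda\tau$.

The operator $L/\lambda$ has norm one on $L^1(\tau)$. By density,
$$\lambda^{-n}L^nu\to\tau(u)u_*\quad\text{in }L^1(\tau),\text{ for all }u\in L^1(\tau).\tag{5.5}$$
If $E$ is saturated, then $\lambda^{-n}L^n(1_Eu_*)=1_{g^{-n}E}\,u_*$. So (5.5) forces $\tau(1_Eu_*)\in\{0,1\}$. Since $\iota u_*$ charges every leaf of $\Omega$, the transverse measure $\tau$ is ergodic.

### 5.2. Decay of correlations

Let $(P_n)$ be the stationary Markov chain with law $u_*\tau$ and transition probabilities $w(P,Q)u_*(Q)/(\lambda u_*(P))$. By (L1), the limits
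$$z_n=\lim_j g^{-j}c_{P_{n+j}}\in\Omega$$
exist, with error $O(\omega^j)$, and $gz_n=z_{n+1}$. So the law $\mu$ of $z_0$ is a $g$-invariant probability.

For Lipschitz $\varphi$ on $M$, write $\varphi_j(P)=\varphi(g^{-j}c_P)$. If $\operatorname{supp}\varphi$ misses $K'$, then (3.2) gives
$$\mu(\varphi)=\lim_j\tau(\varphi_ju_*)=\lim_j\tau(\pi(\varphi m^{(j)}))=\tau(\pi(\varphi m)).$$
In the last step, the functions $\pi(\varphi m^{(j)})$ are continuous, are supported in a fixed compact subset of $X_\Omega$, and converge uniformly by Lemma 3.3. Thus $\mu=\tau\otimes m$, and $\mu$ is maximal by Lemma 3.2.

For any Lipschitz $\varphi,\varphi'$ of norm at most one,
$$\int\varphi\,(\varphi'\circ g^n)\,d\mu=\tau\big(\varphi_j\,\lambda^{-n}L^n(\varphi'_ju_*)\big)+O(\omega^j).$$
We have $\|\varphi'_ju_*\|_\gamma\le C^{j+1}$, and $\tau(|u|)\le C\|u\|_\gamma$ for all $u$. By (5.3), the right side equals $\mu(\varphi)\mu(\varphi')+O(\omega^j+C^j\rho^n)$. Taking $j=\lfloor\varepsilon n\rfloor$ with $\varepsilon$ small gives exponential decay. In particular, $\mu$ is ergodic.

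### 5.3. Counting the maximal measures

Let $\nu$ be any ergodic maximal measure of $g$ carried by $\Omega$. By Lemma 3.2 its conditional measures are given by $m$. So there is a Lipschitz test function with $m(\psi)>0$ such that $\psi m$-almost every point is $\nu$-generic. For Lipschitz $\varphi\ge0$ supported away from $K'$, we saw that $\pi(\varphi m)\in C_c(X_\Omega)$. By (5.2),
$$\int\psi\,(\varphi\circ g^n)\,dm=\lambda^{-n}g^{n*}(\varphi m)(\psi)\to m(\psi)\mu(\varphi).$$
The Cesàro limit of the left side is $m(\psi)\nu(\varphi)$. Hence $\nu=\mu$.

For an inactive pair, choose $s<\lambda$ above its spectral radius, and put $u=d_X(\cdot,Y_{K'})$ on $Y_K$. By (3.1), $m'=\sum s^{-n}g^{n*}\iota u$ has finite norm. It charges every leaf of $K\setminus K'$, and $g^*m'\le sm'$. By Lemma 3.2, $K\setminus K'$ carries no maximal measure.

Together with Lemma 4.1, this proves for every pair that
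$$\operatorname{mult}(K,K')=\#\{\text{ergodic maximal measures of }g\text{ carried by }K\setminus K'\}.\tag{5.6}$$

Fix a chain from $\emptyset$ to $M$ as in Lemma 4.1. Its active steps give the sets $\Omega_i$ and the measures $\mu_i$. The first active step gives a terminal measure.

If $(K,K')$ is the step of $\mu_i$, irreducibility gives $\Lambda_i\cup K'=K$, so $\Lambda_i=\overline{\Omega_i}$. The pair $(\Lambda_i,\Lambda_i\setminus\Omega_i)$ is again irreducible, and it is active by (5.6). Let $\tau_i$ and $m_i$ be its measures. This proves parts (1) and (2) of Theorem A.

**Lemma 5.1.** *A locally finite invariant transverse measure $\tau'$ with $g_*\tau'=\lambda\tau'$ is a non-negative combination of the locally finite $\tau_i$.*

*Proof.* For any pair and $u\in\mathcal B(K,K')$, (3.2) gives $\tau'|_\Omega(u)=\tau'|_\Omega(\lambda^{-n}L^nu)$. Let $n\to\infty$, noting that $\tau'(X)<\infty$. The restriction to an inactive step vanishes, and by (5.3) the restriction to $\Omega_i$ is a multiple of $\tau_i$. ∎

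### 5.4. Hitting measures

Take $\psi=1_D$ and a Lipschitz observable $\varphi$, which we may assume non-negative. Let $m_\varphi=\sum_{q\in S}\varphi(q)\delta_q$ and $u=\pi m_\varphi$. By transversality, the points of $P\cap S$ near $\operatorname{supp}\varphi$ depend in a Lipschitz way on $P\in(X,d_X)$. So $u$ is Lipschitz. By (5.2),
$$\lambda^{-n}N_{\ell n}(D,\varphi)=H_n(u)+O(\rho^n).$$
Since $\tau_i(u)=\tau_i(\varphi)$, formula (5.4) proves Theorem B(1) when $\operatorname{supp}\varphi$ misses $\Lambda_i\setminus\Omega_i$.

Now let $K\supset D$ be admissible and $p=\operatorname{mult}(K,\emptyset)$. On $\mathcal B(K,\emptyset)$,
$$\|\lambda^{-n}L^n(L/\lambda-1)^pu\|_\gamma\le C\rho^n\|u\|_\gamma.$$
Apply (5.1) to $H_n,\dots,H_{n+p}$ with the same $k=\lfloor n/2\rfloor$. It follows that the $p$th finite difference of $n\mapsto H_n(u)$ is exponentially small. Summing $p$ times, $H_n(u)$ is a polynomial of degree less than $p$ plus $O(\rho^n)$.

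The top coefficient $\tau_D$ is a positive functional. So it is a Radon measure on each cross-section, and $n^{-\kappa}\lambda^{-n}N_{\ell n}(D,\cdot)\to\tau_D$ vaguely. By Lemma 3.3 it is holonomy-invariant. The identity
$$N_{\ell n}(D,\varphi\circ g)=N_{\ell(n+1)}(D,\varphi)$$
gives $g_*\tau_D=\lambda\tau_D$, so Lemma 5.1 applies. The error bounds in (2.1) follow from the expansion. If $\tau_D(\varphi_0)\ne0$, the same identity gives
$$\frac{N_{\ell n}(D,\varphi_0\circ g)}{N_{\ell n}(D,\varphi_0)}=\lambda\Big(1+\frac\kappa n+O(n^{-2})\Big).$$
This proves Theorem B(2).

### 5.5. Terminal measures

Take a regular $D\subset\Lambda_i$ with $m_i(D)>0$. By the case of B(1) already proved, $\kappa$ is defined. We prove a cycle of three implications.

If $\mu_i$ is terminal, then $\operatorname{mult}(\Lambda_i,\emptyset)=1$ by (5.6), so $\kappa=0$.

If $\kappa=0$, then $\tau_D|_{\Omega_i}=m_i(D)\tau_i$, so $\tau_i$ is locally finite.

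If $\tau_i$ is locally finite, then $\mathcal B(\Lambda_i,\emptyset)$ embeds in $L^1(\tau_i)$, because $\tau_i$ has full support. For a generalized eigenfunction $u$ of $\lambda$, the sequence $\lambda^{-n}L^nu$ is a polynomial in $n$. By (5.5) it is constant and equal to $\tau_i(u)u_*$. Thus $\operatorname{mult}(\Lambda_i,\emptyset)=1$, and $\mu_i$ is terminal.

In the terminal case, the polynomial of any regular $D\subset\Lambda_i$ is constant. By Lemma 5.1 it is a multiple of $\tau_i(\varphi)$, and testing on $\Omega_i$ shows that the multiple is $m_i(D)$.

Finally, let $\tau'$ be a locally finite invariant transverse measure. Its absolutely continuous part with respect to $\tau_i$ is a multiple of $\tau_i$, by ergodicity. That multiple is zero unless $\tau_i$ is locally finite. Theorems A and B are proved. ∎

## 6. Proof of Theorem C

**Part (1).** Let $\mu$ be maximal. The leaf measures
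$$m^{(n)}=\frac1n\sum_{k<n}e^{-kh}f^{k*}\operatorname{vol}$$
give unit balls mass in $[C^{-1},C]$. Moreover $f^*m^{(n)}-e^hm^{(n)}$ has variation $O(1/n)$ on unit balls.

Consider the functions $x\mapsto\int\varphi(y)\beta(d(x,y))\,dm^{(n)}(y)$, where the integral is over the leaf of $x$, and $\varphi\in C(M)$ and $\beta\in C_c[0,\infty)$ range over countable dense families. Each of these sequences is bounded in $L^2(\mu)$. By Mazur's lemma, there are convex combinations of the tails of $(m^{(n)})$ along which they all converge almost everywhere.

These combinations therefore converge vaguely on a Borel union of leaves of full measure. The union of all leaves on which they converge is $f$-invariant. Let $m$ be the limit there, and $0$ elsewhere. Then $f^*m=e^hm$. Since $f^nB(x,\delta)\supset B(f^nx,2)$ for large $n$, we have $m(B(x,\delta))\ge c(\delta)>0$ on those leaves.

By Lemma 3.2, $m$ gives the conditional measures of $\mu$. In a foliation box, let $\hat\mu$ be the projection of $\mu$, and set $d\tau(P)=d\hat\mu(P)/m(P)$. This measure is finite, and $\mu=\int m|_P\,d\tau(P)$ in the box. Because $m$ charges every open subset of these leaves, that identity determines $\tau$ in every smaller box. So the definitions agree on overlaps, and $\tau$ is invariant. A box has positive $\mu$-measure exactly when its transversal has positive $\tau$-measure. Hence $\operatorname{supp}\mu$ is saturated.

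**Part (2).** The two growth bounds show that $\kappa$ is defined and equals $0$ for every regular domain. By Theorem B(3), every $\mu_i$ is terminal. For every non-empty admissible $K$ the pair $(K,\emptyset)$ is active, so $K$ carries a maximal measure. Hence $\Lambda_i=\Omega_i$, and these sets are disjoint.

By compactness, balls of some fixed radius in $\Lambda_i$ have $\iota u_*$-mass bounded below. The same follows for $m_i$, and then for every radius by scaling. So $\operatorname{supp}\mu_i=\Lambda_i$. Formula (5.4) is uniform over the test functions $(1-d(x,\cdot))^+$, $x\in\Lambda_i$. Thus any open set meeting $\Lambda_i$ meets all the sets $g^nB(x,1)$, for one large $n$. So every leaf of $\Lambda_i$ is dense in it.

Let $\tau'$ be a locally finite invariant transverse measure, and put $\tau'_n=\lambda^ng^{-n}_*\tau'$. The lower growth bound gives
$$\tau_n'(X)\le C\,(\tau'_n\otimes\lambda^{-n}g^{n*}\operatorname{vol})(M)=C\,(\tau'\otimes\operatorname{vol})(M).$$
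The upper bound and (3.1) exclude Jordan blocks at $\lambda$. By (3.2), for $u\in\mathcal B(M,\emptyset)$,
$$\tau'((L-\lambda)u)=\tau'_n\big(\lambda^{-n}L^n(L-\lambda)u\big)\to0.$$
So $g_*\tau'=\lambda\tau'$, and Lemma 5.1 applies.

**Part (3).** Suppose some iterate of $f$ multiplies a leaf measure $m$ by a constant, and $m(B(x,1))\asymp1$. Comparing $m$ with $\operatorname{vol}$ on unit balls then gives homogeneous growth. If $f$ factors over Anosov, the pull-back of Lebesgue measure is such an $m$. In the third case, $(M,\emptyset)$ is irreducible, and the measure of Section 5.1 works by the compactness argument just given.

Now let $f$ be close to the time-one map of a transitive Anosov flow. By [HPS], $f$ is dynamically coherent and leaf conjugate to that map, so its center-stable foliation is minimal. Moreover, $f$ moves points along center leaves by amounts bounded above and away from zero. A center arc of bounded length is covered by boundedly many segments $[z,fz]$, so its iterates have bounded length.

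By minimality and compactness, there is $\delta>0$ such that, for all $x$ and $y$, some center-stable holonomy $H$ embeds $B(x,2\delta)$ in $B(y,1)$. It can be realized by a continuous family of paths, each made of boundedly many short center and strong-stable arcs.

The maps $f^nHf^{-n}$ are therefore injective holonomies along paths of uniformly bounded length. They and their inverses are locally equicontinuous. So they send disjoint unit balls to disjoint sets containing balls of a fixed radius. This gives
$$\operatorname{vol}f^nB(x,\delta)\le C\operatorname{vol}f^nB(y,1),$$
and hence $\operatorname{vol}f^nB(y,1)\asymp V_n$ uniformly in $y$. Covering and packing iterated balls by unit balls yields $V_{k+n}\asymp V_kV_n$. Fekete's lemma, applied in both directions, gives $V_n\asymp e^{nh}$. ∎

*Proof of Corollary D.* The first claim follows from parts (1) and (3). For the others, $\mu$ is a convex combination of the $\mu_i$. Their supports are disjoint, so connectedness gives $\mu=\mu_i$ for some $i$. Then $\tau$ is a multiple of $\tau_i$ by part (2). For $0\le j<\ell$, apply Theorem A(1) to functions composed with $f^j$, and Theorem B(1) to the domains $f^jD$. ∎

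## 7. Proof of the key estimate

Put $\varphi_k=\frac1k\log\|Df^k|E^{cs}\|$. Along powers of $2$, the integrals $\int\varphi_k\,d\nu$ decrease to the average of the top center-stable exponent. This limit is negative on the compact set of maximal measures. So there are $k$ and $c>0$ with $\int\varphi_k\,d\nu<-c$ for every maximal $\nu$.

By upper semicontinuity, $h^u_\nu$ is bounded away from $h$ on the compact set $\{\nu:\int\varphi_k\,d\nu\ge-c\}$. Hence $P(\gamma\varphi_k)<h$ for small $\gamma>0$. Fix such a $\gamma$.

With $g=f^N$, let $I(P)$ be the set of plaques $Q\notin\partial X$ with $w(P,Q)>0$. Put $A_Q=\max_{z\in g^{-1}Q}\|Dg|E^{cs}_z\|$. Subadditivity gives $\log\|Dg|E^{cs}\|\le S_N\varphi_k+C$. Lemma 3.1, applied to $\gamma\varphi_k$, then yields
$$\sup_P\sum_{Q\in I(P)}A_Q^\gamma=o(e^{Nh})\quad\text{as }N\to\infty.\tag{7.1}$$

Fix a large $N$, so that $g^{-1}Q\subset P\cap\{|a|<2\}$ for $Q\in I(P)$. Let $\delta=d_X(P,P')$ be small, depending on $N$. For $y=(a,\sigma_Q(a))\in Q$, put $z=g^{-1}y$, and let $z'=z+(0,v)$ be the point of $P'$ with the same first coordinate. Then $|v|\le\delta$.

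By connectedness, as $y$ varies the points $gz'$ lie on the graph of a single $\sigma_{Q'}$, with $Q'$ in the chart of $Q$. Moreover $\sigma_{Q'}-\sigma_Q\to0$ in $C^1$, uniformly as $\delta\to0$. Write $Dg(z)(0,v)=(\alpha,\beta)$. Since $gz'=y+(\alpha,\beta)+o(\delta)$,
$$\sigma_{Q'}(a)-\sigma_Q(a)=\beta-D\sigma_Q(a)\alpha+o(\delta).$$
The linear map $(\alpha,\beta)\mapsto\beta-D\sigma_Q(a)\alpha$ vanishes on $E^{uu}_y$. So only the $E^{cs}$-component of $(0,v)$ contributes. Therefore, for $\delta\le\delta_N$,
$$d_X(Q,Q')\le C_0A_Q\delta,\qquad|w(P,Q)-w(P',Q')|\le C_N\delta,$$
where $C_0$ does not depend on $N$.

Do the same starting from $P'$. Centers from one chart are uniformly separated along leaves. So we obtain a one-to-one pairing $Q\leftrightarrow Q'$ that contains every non-zero term of $Lu(P)$ and of $Lu(P')$. Summing over it,
$$|Lu(P)-Lu(P')|\le2C_0^\gamma\Big(\sup_P\sum_{Q\in I(P)}A_Q^\gamma\Big)|u|_\gamma\delta^\gamma+C_N\|u\|_\infty\delta.$$
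By (7.1), the coefficient of $|u|_\gamma\delta^\gamma$ is at most $\lambda/2$ for large $N$. Pairs with $\delta>\delta_N$ are covered by the bound $\|Lu\|_\infty\le C_N\|u\|_\infty$. ∎

## 8. Proof of Theorem E

Both examples are skew products over a hyperbolic automorphism $A$ of $\mathbb T^2$ with eigenvalues $\beta^{\pm1}$, $\beta>1$. Their derivatives are block triangular, and rescaling the metrics of the factors makes the off-diagonal blocks small. So partial hyperbolicity can be checked on the diagonal blocks by the cone criterion. In both examples $\dim E^{uu}=2$.

### 8.1. A non-terminal measure

Let $k$ be a Morse–Smale circle map with fixed points $s_0,\theta_0,s_1,\theta_1$ in this cyclic order, where the $s_i$ are sources and the $\theta_i$ are sinks. Modify $k$ inside the arc $(s_0,\theta_1)$ to a diffeomorphism $\tilde k\ge k$ with $\tilde k(\theta_0)>s_1$. Take $\beta>2\max(k',\tilde k')$. Let $\eta:\mathbb T^2\to[0,1]$ be smooth, zero near $0$, and equal to $1$ outside a small neighborhood of $0$. Put $k_x=(1-\eta(x))k+\eta(x)\tilde k$.

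Let $\Phi^t$ be the suspension flow of $A$ on its mapping torus $\Sigma$, with coordinates in which $\Phi^1(y,t)=(Ay,t)$. For $0<\varepsilon'\ll\varepsilon\ll1$, set
$$F(y,t)=\big(Ay,\ t-\varepsilon\sin2\pi t+\varepsilon'b(y,t)\big).$$
Here $b\ge0$ is smooth, supported near $t=1/2$, zero for $y$ near $0$, and $b(\cdot,1/2)\not\equiv0$.

The non-wandering set of $F$ consists of the attracting torus $T_0=\{t=0\}$ and a repelling topological torus $T_1$. On each, $F$ is conjugate to $A$. The local leaf of $(0,1/2)\in T_1$ lies in $\{t=1/2\}$. It contains points whose orbits meet $\{b>0\}$ and then converge to $T_0$. So $T_1$ is not saturated.

A maximal measure on $T_1$ would have entropy $\log\beta$, and hence support $T_1$. This contradicts Theorem C. Thus Lebesgue measure $\nu$ on $T_0$ is the only maximal measure of $F$ and of its iterates.

Choose a smooth loop $F_\theta$ of diffeomorphisms, each $C^1$-close to some $\Phi^T$ with $1\le T\le3$, such that $F_{s_0}=F_{s_1}=F$, $F_{\theta_1}=F^2$ and $F_{\theta_0}=F^3$. Define
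$$f(x,\theta,z)=(Ax,\,k_x\theta,\,F_\theta z)\quad\text{on }\mathbb T^2\times S^1\times\Sigma.$$

If $\eta(A^nx)=1$ infinitely often and $\theta\ne s_0$, the circle coordinate converges to $\theta_1$. So each ergodic measure lives on one of the sets
$$\{\theta=s_0\},\quad\{\theta=\theta_1\},\quad\{x=0,\theta=\theta_0\},\quad\{x=0,\theta=s_1\}.$$
There the map and the local leaves are products. Using product partitions, the $u$-entropy is at most the sum of the $u$-entropies of the marginals. The respective bounds are $2$, $3$, $3$ and $1$ times $\log\beta$. Hence $h=3\log\beta$, and the ergodic maximal measures are
$$\mu_0=\delta_0\times\delta_{\theta_0}\times\nu,\qquad\mu_1=\operatorname{Leb}\times\delta_{\theta_1}\times\nu.$$
Both are mixing, with connected support and negative center-stable exponents.

The leaves through $\operatorname{supp}\mu_0$ contain points whose circle coordinate converges to $\theta_1$. So $K=\Lambda_{\mu_0}\cap\{\theta=\theta_1\}$ is non-empty and admissible. By Theorem C(3) for $F$, volumes in $K$ grow at rate $h$. By (5.6), $K$ carries a maximal measure, which must be $\mu_1$. Thus $\mu_0$ is not terminal.

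### 8.2. A maximal measure with no transverse measure

Take $v\in\mathbb R^2$ with rationally independent entries, and non-zero $k_j\in\mathbb Z^2$ with $|k_j|\to\infty$ and $|k_j\cdot v|\le|k_j|^{-j}$. Let $r:\mathbb T^2\to\mathbb R$ be smooth, with $r(0)=0$ and with sums $1$ and $\sqrt2$ over two other periodic orbits of $A$. Put
$$G(x,\theta)=(Ax,\ \theta+r(x)v)\quad\text{on }\mathbb T^4.$$
The periodic data prevent $e^{2\pi i(k\cdot v)r}$ from being cohomologous to a constant for any $k\neq0$. So $G$ is weakly mixing for Lebesgue measure [PP], and hence Bernoulli [Ru]. Its unstable foliation is therefore ergodic, because the saturated sets form the Pinsker algebra [LY, Theorem B].

That foliation is also minimal. Indeed, the $\theta$-translates of a minimal set are minimal and cover $\mathbb T^4$, while some leaf is dense.

For $b\in C^\infty(\mathbb T^2)$ of mean zero, put $I_b(\theta,t)=\int_0^tb(\theta+sv)\,ds$. We claim that, for some $b$, the sequence $I_b(\theta,S_nr(x))$ is not bounded in probability. Otherwise, by Banach–Steinhaus, these linear maps of $b$ would be equicontinuous from $C^\infty$ to $L^0$. Take $\varphi_j=\cos(2\pi k_j\cdot\theta)$. Then $b_j=\partial_v\varphi_j\to0$ in $C^\infty$. But
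$$I_{b_j}(\theta,S_nr(x))=\varphi_j\circ G^n-\varphi_j$$
is bounded by $2$, and its $L^2$ norm tends to $1$ as $n\to\infty$. This contradicts equicontinuity and proves the claim. Scale $b$ so that $|I_b(\theta,r(x))|<1/2$.

Let $\Psi^t$ be the geodesic flow of a closed hyperbolic surface, and define the volume-preserving map
$$f(x,\theta,y)=\big(G(x,\theta),\ \Psi^{1+I_b(\theta,r(x))}y\big).$$
Its leaves are unions of horocycles in the fibers, and they project onto the leaves of $G$. Holonomies between fibers can be taken to be time maps of $\Psi$. The horocycle flow is minimal and ergodic, so the foliation of $f$ is minimal and is ergodic for volume.

For a suitable continuous leaf volume, the unstable Jacobian $J$ satisfies
$$S_n\log J=n(1+\log\beta)+I_b(\theta,S_nr(x)).\tag{8.1}$$
The last term is uniformly $o(n)$, by unique ergodicity of the linear flow. Hence $h=1+\log\beta$, and volume is maximal by the entropy formula [LS].

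Suppose that volume were $\tau\otimes m$. Holonomies are absolutely continuous, so the absolutely continuous part $\tau'$ of $\tau$ would be an invariant transverse measure equivalent to Lebesgue measure. By ergodicity, $f_*\tau'=c\tau'$ for a constant $c$.

Let $\varrho$ be the density of volume with respect to $\tau'\otimes\operatorname{vol}$. Invariance of volume gives $J=c\,\varrho/(\varrho\circ f)$. So $S_n\log J-n\log c$ is bounded in probability. By (8.1), $\log c=h$, and $I_b(\theta,S_nr(x))$ is bounded in probability. This contradicts the choice of $b$. ∎
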